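\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tsig}{\widetilde{\sigma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Restricted Biorthogonality from Hoeffding's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oblique pursuits recover a sparse signal when the sensing matrix and a companion matrix have the restricted biorthogonality property (RBOP). Lee, Bresler, and Junge established this property for random matrices with bounded entries, using Gaussian comparison, Dudley's inequality, covering number estimates, and Talagrand's concentration inequality. We give a short proof whose only quoted tool is Hoeffding's inequality. A sparse vector is replaced by a random average of coordinate vectors, and measurements that fall below the noise level of the average are set to zero. The resulting error is estimated one row at a time, and a union bound does the rest. The proof also saves a logarithmic factor in the number of measurements. The original statement needs two corrections when the row covariances are large, and we show by examples that it fails without either of them.
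\end{abstract}

\section{Introduction}

\subsection{Compressed Sensing with a Pair of Matrices}

Greedy algorithms for recovering an $s$-sparse vector $x$ from $\Psi x$ rely on $\Psi^*\Psi x$ being close to $x$ on small sets of coordinates. This is the restricted isometry property (RIP). It may fail when the rows of $\Psi$ are sampled nonuniformly, or from a frame that is not tight. The oblique pursuits of Lee, Bresler, and Junge \cite{LBJ} work with $\tPsi^*\Psi x$ instead, where $\tPsi$ is sampled from a dual frame. Their guarantees are expressed through the following quantity.

\begin{definition}[\cite{LBJ}]
For an $n\times n$ matrix $M$, the restricted biorthogonality constant of order $s$ is
\[
\theta_s(M)\triangleq\max_{|J|=s}\norm{\Pi_J(M-I_n)\Pi_J},
\]
where $\Pi_J$ is the projection onto the coordinates in $J$.
\end{definition}

The RBOP asks that $\theta_s(\tPsi^*\Psi)$ be small. A suitable dual frame makes $\theta_s(\E\tPsi^*\Psi)$ small, or even zero. The main theorem of \cite{LBJ}, Theorem~3.1 there, passes from the expectation to the random matrix. It shows that on the order of $\delta^{-2}s(\ln s)^2\ln n\ln m$ rows give $\theta_s(\tPsi^*\Psi)<\delta+\theta_s(\E\tPsi^*\Psi)$ with high probability. All the bounds on the number of measurements proved in \cite{LBJ} are derived from it.

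\subsection{Motivation: The Cost of Existing Proofs}

Taking $\tPsi=\Psi$ gives the RIP of partial Fourier matrices, so a new proof should be compared with the proofs known for that case. These are of three kinds.

Rudelson and Vershynin \cite{RV} and Rauhut \cite{Rau} symmetrize the supremum and bound it by Dudley's entropy integral, which requires two covering number estimates. The exponential tail in \cite{Rau} then comes from Talagrand's inequality. The proof in \cite{LBJ} adapts these steps to non-Hermitian matrices. Dirksen \cite{Dir} obtains the tail from generic chaining, but still needs the covering estimates.

Bourgain \cite{Bou} and Haviv and Regev \cite{HR} avoid Gaussian processes. In \cite{HR}, approximations are selected that are accurate outside an exceptional set of rows, the rows are divided into level sets, and a Chernoff bound is applied on each level. This gives the factor $\delta^{-4}$. A second, doubly indexed decomposition reduces it to $\delta^{-2}$ up to logarithms. Brugiapaglia, Dirksen, Jung, and Rauhut \cite{BDJR} develop these ideas into a generic chaining bound for a Bernoulli process. They allow general covariances and need on the order of $\delta^{-2}s\ln^2(s/\delta)\ln n$ rows.

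Most recently, Burstein, Iosevich, and Krause \cite{BIK} encode the level sets by the mistakes of an entropic mirror descent predictor, and count the possible records of mistakes. For flat orthogonal transforms they need on the order of $\delta^{-5}s\ln(2s/\delta)\ln(2en/s)$ rows, and they remark that further work improves the dependence on $\delta$. At fixed $\delta$ this has one logarithm fewer than our bound. It does not cover the row distributions of \cite{LBJ}.

\subsection{Contributions}

We give a proof that needs no entropy integral, no concentration inequality for suprema, no partition of the rows into level sets, and no descent algorithm. The following is a simplified form of the result, which is stated in full as Theorem~\ref{thm:main}.

\begin{theorem}
Let the pairs of corresponding rows of $\Psi,\tPsi\in\mathbb{C}^{m\times n}$ be i.i.d., with entries of size $O(m^{-1/2})$. Suppose that $\theta_s(\E\Psi^*\Psi)$ and $\theta_s(\E\tPsi^*\tPsi)$ are $O(1)$. Then $\theta_s(\tPsi^*\Psi)<\delta+\theta_s(\E\tPsi^*\Psi)$ with probability at least $1-\eta$, once
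\[
m\geq C\delta^{-2}s\,(\ln s\ln n\ln m+\ln\eta^{-1}).
\]
\end{theorem}

Two choices make the proof short. First, we threshold the approximations and leave them random. Their error is then needed only in mean square at one fixed row, which is a calculation in $\mathbb{C}^2$. Second, we normalize each deviation by the sum of the true and the empirical second moments. With this normalization the tail is subgaussian however large the function is, so large and small values need not be separated.

The ingredients have precedents. Random averages of coordinate vectors are Maurey's empirical method \cite{Pis}, and our two ways of counting them correspond to the two covering estimates in \cite{RV}. Using coarse approximations only for large measurements is the idea of \cite{Bou,HR}, and the logarithm that we save was saved in \cite{HR,BDJR} for $\tPsi=\Psi$. The error calculation resembles that of hard thresholding in statistics \cite{DJ}. Averaging over random approximations after a union bound appears in \cite{SFBL}, and together with chaining in \cite{AB}. The normalized tail bound is of the type studied by Panchenko \cite{Pan}. Our one telescoping sum is a chaining argument, started at a scale set by the confidence level as in \cite{Dir}. What we add is the pointwise estimate in Lemma~\ref{lem:approx}, and the observation that it reduces the whole theorem to the normalized tail bound for a single function.

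\subsection{Organization of the Paper}

Section~\ref{sec:avg} states the approximation lemma and the uniform bound that follows from it. Section~\ref{sec:rbop} states the theorem and explains the two corrections to its original form. Section~\ref{sec:concl} concludes, and the Appendix contains the complete proof.

\subsection{Notation}

We work over $\mathbb{C}$. This includes the real case, because a real matrix has the same spectral norm $\norm{\cdot}$ over both fields. We assume $2\leq s\leq n$ and $m\geq2$, so that
\[
\Lambda\triangleq\ln s\,\ln n\,\ln m
\]
is bounded below by a positive constant. The relation $A\lesssim B$ means $A\leq CB$ for a universal constant $C$. The standard basis vectors are $e_\ell$, and $|z|$ is the Euclidean norm of $z\in\mathbb{C}^2$.

\section{Thresholded Averages}
\label{sec:avg}

Let $\Omega$ be the set of pairs $\omega=(a,b)$ of row vectors in $\mathbb{C}^n$ whose entries have modulus at most $1$. Let
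\[
\mathcal{S}\triangleq\{x\in\mathbb{C}^n:\ x\text{ is $s$-sparse},\ \norm{\operatorname{Re}x}_1+\norm{\operatorname{Im}x}_1\leq1\}.
\]
Each pair $x,y\in\mathcal{S}$ defines three functions on $\Omega$, all bounded by $1$ in modulus:
\begin{equation}
u(\omega)=ax,\qquad v(\omega)=by,\qquad f=\operatorname{Re}(u\bar v).
\label{eq:uvf}
\end{equation}
Put $L\triangleq\lceil\log_2m\rceil$ and $H_j\triangleq18\min(2^j,sj)\ln n$ for $j\geq0$.

The first result does not involve the random matrices. Its randomness is auxiliary, and we denote the corresponding probability and expectation by $\mathsf{P}$ and $\mathsf{E}$.

\begin{lemma}
\label{lem:approx}
There are families $\mathcal{F}_0=\{0\},\mathcal{F}_1,\ldots,\mathcal{F}_L$ of bounded real functions on $\Omega$, with $|\mathcal{F}_j|\leq e^{H_j}$, that have the following property. For all $x,y\in\mathcal{S}$ there are random elements $f_j\in\mathcal{F}_j$ such that, at every point of $\Omega$,
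\begin{equation}
\sum_{j=0}^L2^j\,\mathsf{E}(f-f_j)^2\lesssim(|u|^2+|v|^2)\ln m+\frac1m.
\label{eq:approx}
\end{equation}
\end{lemma}
\begin{IEEEproof}
The construction is given in Appendix~B.
\end{IEEEproof}

Now let $\omega_1,\ldots,\omega_m$ be i.i.d.\ with any distribution $P$ on $\Omega$. For a bounded function $h$, write
\[
Ph=\E h(\omega_1),\qquad P_mh=\frac1m\sum_{k=1}^mh(\omega_k),\qquad \Delta h=P_mh-Ph.
\]
Let $\norm{h}_Q\triangleq(P|h|^2+P_m|h|^2)^{1/2}$ be the $L_2$ norm for the random measure $Q=P+P_m$. By the Cauchy--Schwarz inequality, we always have
\begin{equation}
|\Delta h|\leq\sqrt2\,\norm{h}_Q.
\label{eq:trivial}
\end{equation}
Since (\ref{eq:approx}) holds at every point, it may be integrated against $Q$, whatever the sample is. This leads to a uniform bound.

\begin{proposition}
\label{prop:unif}
Let $w\geq1$. With probability at least $1-e^{-w}$, for all $x,y\in\mathcal{S}$ the functions in (\ref{eq:uvf}) satisfy
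\begin{equation}
\sqrt m\,|\Delta f|\lesssim\sqrt w\,\norm{f}_Q+\sqrt\Lambda\,\big(\norm{u}_Q+\norm{v}_Q+m^{-1/2}\big).
\label{eq:unif}
\end{equation}
\end{proposition}
\begin{IEEEproof}
The argument is given in Appendix~C.
\end{IEEEproof}

\section{Restricted Biorthogonality Property}
\label{sec:rbop}

\subsection{General Estimate}

Proposition~\ref{prop:unif} also controls the random norms on its own right-hand side. Eliminating them gives the theorem. As in \cite{LBJ}, the two rows within a pair may depend on each other arbitrarily.

\begin{theorem}
\label{thm:main}
Let $\Psi,\tPsi\in\mathbb{C}^{m\times n}$ be random matrices whose pairs of corresponding rows are i.i.d. Suppose that their entries have modulus at most $K/\sqrt m$ and $\tK/\sqrt m$, respectively, and put
\[
\sigma\triangleq\sqrt{2+\theta_s(\E\Psi^*\Psi)},\qquad
\tsig\triangleq\sqrt{2+\theta_s(\E\tPsi^*\tPsi)}.
\]
There are universal constants $C_1,C_2$ such that, for $\delta,\eta\in(0,1)$, the conditions
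\begin{align}
m&\geq C_1\delta^{-2}(K\tsig+\tK\sigma)^2\,s\ln s\ln n\ln m,\label{eq:m1}\\
m&\geq C_2\delta^{-2}\tK\max(K,\sigma^2\tK)\,s\ln\eta^{-1}\label{eq:m2}
\end{align}
imply that $\theta_s(\tPsi^*\Psi)<\delta+\theta_s(\E\tPsi^*\Psi)$ with probability at least $1-\eta$.
\end{theorem}
\begin{IEEEproof}
The deduction is given in Appendix~D.
\end{IEEEproof}

\subsection{Comparison with the Original Statement}

The conditions printed in \cite[Theorem~3.1]{LBJ} are
\begin{align}
m&\geq C_1\delta^{-2}(K\sigma+\tK\tsig)^2\,s(\ln s)^2\ln n\ln m,\label{eq:o1}\\
m&\geq C_2\delta^{-2}\tK\max(K,\tK)\,s\ln\eta^{-1}.\label{eq:o2}
\end{align}
When $\sigma$ and $\tsig$ are bounded, Theorem~\ref{thm:main} gives this statement for all $K,\tK,\delta,\eta$, with a factor $\ln s$ to spare.

For unbounded $\sigma$ and $\tsig$ there are two differences, and in both Theorem~\ref{thm:main} has the dependence that the argument in \cite{LBJ} actually produces. The bound there on the metric of the Gaussian process pairs $K$ with $\tsig$ and $\tK$ with $\sigma$, as in (\ref{eq:m1}). The tail bound there carries the factor $1+\theta_s(\E\Psi^*\Psi)$, as in (\ref{eq:m2}), until it is dropped in the last line. The following examples, which are not used in our proof, show that the printed statement is false on both counts.

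\begin{example}[The pairing in (\ref{eq:o1})]
Take $n=s$, $K=s^{1/4}$, $\tK=1$, and $\delta=\eta=1/2$. Let $\sqrt m\,\Psi$ have independent uniform entries $\pm K$, and let all entries of $\sqrt m\,\tPsi$ equal $1$. Then $\sigma^2=1+\sqrt s$ and $\tsig^2=1+s$. Hence $m=\lceil s^{9/4}\rceil$ satisfies (\ref{eq:o1}), (\ref{eq:o2}), and even (\ref{eq:m2}), for large $s$. As $\E\tPsi^*\Psi=0$, the conclusion would give $\norm{\tPsi^*\Psi}<5/2$ with probability at least $1/2$.

However, all rows of $\tPsi^*\Psi$ equal one vector $g$, whose entries are independent with $\E g_\ell^2=K^2/m$ and $\E g_\ell^4\leq3K^4/m^2$. By Chebyshev's inequality, with probability at least $1-8/s$,
\[
\norm{\tPsi^*\Psi}^2=s\norm{g}_2^2\geq s^{5/2}/(2m),
\]
and the right-hand side tends to infinity.
\end{example}

\begin{example}[The missing variance in (\ref{eq:o2})]
Take $n=s=2$, $\tPsi=\Psi$, and $\tK=K\geq2$, and fix $\delta$. Let the $k$th row of $\sqrt m\,\Psi$ be $(K\xi_k,0)$, where the $\xi_k$ are independent and uniform on $\{0,1\}$. The conclusion fails whenever $\frac1m\sum_k\xi_k\geq\frac12+\delta/K^2$. By Stirling's formula, this event has probability at least $\exp(-4m\delta^2/K^4-o(m))$ as $m\to\infty$. For large $m$, both (\ref{eq:m1}) and (\ref{eq:o1}) hold, and (\ref{eq:o2}) permits $\eta=\exp(-m\delta^2/(2C_2K^2))$. This is a contradiction if $K^2>8C_2$.
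\end{example}

\section{Conclusion}
\label{sec:concl}

The RBOP of random matrices with bounded entries follows from a mean square estimate for thresholded averages and a union bound. The argument treats complex entries, non-Hermitian products, and arbitrary covariances together. It retains the factor $\delta^{-2}$ and the exponential tail. With $\tPsi=\Psi$, it is also a self-contained proof of the RIP for bounded orthonormal systems.

\appendix

\subsection{Preliminaries for the Appendix}

We use Hoeffding's inequality \cite{Hoe} in the following form. If $Y_k$ are independent real random variables with $|Y_k|\leq c_k$, then for $r>0$,
\[
\mathbb{P}\Big(\Big|\sum_k(Y_k-\E Y_k)\Big|>r\Big)\leq2\exp\Big(-\frac{r^2}{2\sum_kc_k^2}\Big).
\]

\begin{lemma}
\label{lem:tail}
For a fixed bounded real function $h$ on $\Omega$ and $t>0$,
\[
\mathbb{P}\big(\sqrt m\,|\Delta h|>\sqrt{8t}\,\norm{h}_Q\big)\leq3e^{-t}.
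\]
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tail}]
Let $(\omega_k')$ be an independent copy of the sample, and let $\E'$ be the expectation over this copy. Put $d_k=h(\omega_k)-h(\omega'_k)$ and
\[
R=\frac{(\sum_kd_k)^2}{4\sum_kd_k^2},
\]
with $0/0=0$. Given their moduli, the $d_k$ are independent and symmetric. Hoeffding's inequality therefore gives $\mathbb{P}(R>r)\leq2e^{-2r}$, so $\E e^R\leq1+\int_0^\infty2e^{-r}dr=3$. By the Cauchy--Schwarz inequality,
\[
(m\Delta h)^2=\Big(\E'\sum_kd_k\Big)^2\leq4\,\E'R\cdot\E'\sum_kd_k^2\leq8m\norm{h}_Q^2\,\E'R.
\]
The event in the lemma thus implies $\E'R>t$. By the inequalities of Markov and Jensen, this has probability at most $e^{-t}\E e^R\leq3e^{-t}$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:approx}}

\emph{Construction.} A vector $x\in\mathcal{S}$ lies in the convex hull of $\{\pm e_\ell,\pm ie_\ell:\ell\in J\}$ for some $J$ of size $s$. It is therefore the mean of a random vector with values in this set. Let $x_j$ be the average of $2^j$ independent copies of that vector, and define $y_j$ from $y$ in the same way. At $\omega=(a,b)$, put
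\[
z=(ax,by),\qquad z_j=(ax_j,by_j),\qquad \tau_j^2=16\cdot2^{-j}\ln m.
\]
With $q(\zeta_1,\zeta_2)=\operatorname{Re}(\zeta_1\bar\zeta_2)$ we have $f=q(z)$. Define
\[
f_j\triangleq q(z_j)\,\mathbf{1}\{|z_j|>2\tau_j\},
\]
and let $\mathcal{F}_j$ consist of all functions that can arise in this way from any $x,y\in\mathcal{S}$.

\emph{Counting.} Since $|z_0|\leq\sqrt2<2\tau_0$, we have $\mathcal{F}_0=\{0\}$. Let $j\geq1$. Listing the summands shows that $x_j$ has at most $(4n)^{2^j}$ possible values. Listing $J$ and the multiplicities of its $4s$ vectors gives the bound $n^s(2^j+1)^{4s}$. These two numbers are at most $n^{3\cdot2^j}$ and $n^{9sj}$, respectively. The pair $(x_j,y_j)$ determines $f_j$, so $|\mathcal{F}_j|\leq e^{H_j}$.

\emph{Error.} Fix $\omega$ and put $\epsilon_j=|z_j-z|$. Each of the four real coordinates of $z_j$ is an average of $2^j$ independent variables in $[-1,1]$, and $\mathsf{E}z_j=z$. Computing the variance and applying Hoeffding's inequality in each coordinate, we get
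\[
\mathsf{E}\epsilon_j^2\leq4\cdot2^{-j},\qquad
\mathsf{P}(\epsilon_j>\tau_j)\leq8\exp(-2^j\tau_j^2/8)=8m^{-2}.
\]
There are three cases.
\begin{itemize}
\item If $\epsilon_j\leq\tau_j$ and $|z_j|>2\tau_j$, then $\epsilon_j\leq|z|$, and so $|f-f_j|\leq|z|\epsilon_j+\epsilon_j^2\leq2|z|\epsilon_j$.
\item If $\epsilon_j\leq\tau_j$ and $|z_j|\leq2\tau_j$, then $|z|\leq3\tau_j$ and $|f-f_j|=|f|\leq|z|^2$.
\item If $\epsilon_j>\tau_j$, we use $|f-f_j|\leq2$.
\end{itemize}
Adding the three contributions gives
\[
2^j\,\mathsf{E}(f-f_j)^2\leq16|z|^2+2^j|z|^4\,\mathbf{1}\{2^j|z|^2\leq144\ln m\}+32\cdot2^jm^{-2}.
\]
Now sum over $0\leq j\leq L$. The nonzero middle terms form a geometric progression with ratio $2$, whose largest term is at most $144|z|^2\ln m$. Also $\sum_j2^j\leq4m$. The total is therefore at most
\[
16(L+1)|z|^2+288|z|^2\ln m+128/m.
\]
Since $|z|^2=|u|^2+|v|^2$, this proves (\ref{eq:approx}). \hfill$\blacksquare$

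\subsection{Proof of Proposition~\ref{prop:unif}}

We may assume $w\leq m$, since otherwise (\ref{eq:trivial}) already gives (\ref{eq:unif}).

\emph{Union bound.} For $1\leq j\leq L$, apply Lemma~\ref{lem:tail} with $t=3H_j+w$ to all functions $h=g$ and $h=g-g'$, where $g\in\mathcal{F}_j$ and $g'\in\mathcal{F}_{j-1}$. There are at most $2e^{2H_j}$ of them, and $H_j\geq12j$. Hence, outside an event of probability $\sum_{j\geq1}6e^{-H_j-w}\leq e^{-w}$, all these functions satisfy
\begin{equation}
\sqrt m\,|\Delta h|\lesssim\sqrt{H_j+w}\;\norm{h}_Q.
\label{eq:good}
\end{equation}
Fix a sample for which this holds.

\emph{Telescoping.} Given $x,y\in\mathcal{S}$, take $(f_j)$ from Lemma~\ref{lem:approx} and put $r_j=\norm{f-f_j}_Q$. Let $p$ be the largest index in $\{0,\ldots,L\}$ with $H_p\leq w$, and write
\[
f=f_p+\sum_{j=p+1}^L(f_j-f_{j-1})+(f-f_L).
\]
We apply (\ref{eq:trivial}) to the last term and (\ref{eq:good}) to the others, recalling that $f_0=0$. This gives
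\begin{align*}
\sqrt m\,|\Delta f|
&\lesssim\sqrt w\,(\norm{f}_Q+r_p)+\sum_{j=p+1}^L\sqrt{H_j}\,(r_j+r_{j-1})+\sqrt m\,r_L\\
&\lesssim\sqrt w\,\norm{f}_Q+\sum_{j=0}^L\sqrt{H_{j+1}}\,r_j+2^{L/2}r_L.
\end{align*}
The second line uses $w\leq m\leq2^L$, and $w<H_{p+1}$ when $p<L$. Next,
\[
\sum_{j\geq0}2^{-j}H_{j+1}=36\ln n\sum_{j\geq1}\min(1,sj2^{-j})\lesssim\ln s\ln n,
\]
because the terms with $j>2\log_2s$ have a bounded sum. By the Cauchy--Schwarz inequality,
\begin{equation}
\sqrt m\,|\Delta f|\lesssim\sqrt w\,\norm{f}_Q+\sqrt{\ln s\ln n}\,\Big(\sum_{j=0}^L2^jr_j^2\Big)^{1/2}.
\label{eq:cs}
\end{equation}

\emph{Averaging.} Inequality (\ref{eq:cs}) holds for every realization of $(f_j)$, and only the $r_j$ depend on the realization. Integrating (\ref{eq:approx}) against $Q$, which has total mass $2$, gives
\[
\mathsf{E}\sum_{j=0}^L2^jr_j^2\lesssim(\norm{u}_Q^2+\norm{v}_Q^2)\ln m+\frac1m.
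\]
For some realization the sum is at most its mean. Using that realization in (\ref{eq:cs}) proves (\ref{eq:unif}). \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}

Let $a_k$ and $b_k$ be the $k$th rows of $\sqrt m\,\Psi/K$ and $\sqrt m\,\tPsi/\tK$, and let $\omega_k=(a_k,b_k)$. Put $w=\ln(3/\eta)$ and $\rho=\sqrt{(\Lambda+w)/m}$. With probability at least $1-\eta$, the conclusion of Proposition~\ref{prop:unif} holds for each of the three samples $(a_k,b_k)_k$, $(a_k,a_k)_k$, and $(b_k,b_k)_k$. We work on this event.

Let $x,y$ be $s$-sparse with Euclidean norm $1/\sqrt{2s}$. Then $x,y\in\mathcal{S}$, and
\[
\alpha^2\triangleq P|u|^2\leq\frac{\sigma^2}{2sK^2},\qquad
\beta^2\triangleq P|v|^2\leq\frac{\tsig^2}{2s\tK^2}.
\]
For the second sample and the pair $(x,x)$, the function $f$ in (\ref{eq:unif}) is $|u|^2$, which is at most $|u|$. Hence
\[
\norm{u}_Q^2=2\alpha^2+\Delta(|u|^2)\lesssim\alpha^2+\rho\norm{u}_Q+\rho^2,
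\]
and so $\norm{u}_Q\lesssim\alpha+\rho$. The third sample gives $\norm{v}_Q\lesssim\beta+\rho$ in the same way. We substitute these bounds into (\ref{eq:unif}) for the first sample, and use $|f|\leq|u|$, to obtain
\[
|\Delta f|\lesssim(\alpha+\beta)\sqrt{\Lambda/m}+\alpha\sqrt{w/m}+\rho^2.
\]
Since $\ln3\lesssim\Lambda$, we may replace $w$ by $\ln\eta^{-1}$ in this bound.

Finally, $K\tK\,\Delta f=\operatorname{Re}\,y^*(\tPsi^*\Psi-\E\tPsi^*\Psi)x$. Multiplying by $2sK\tK$ and maximizing over $x,y$ with a common support, we get
\begin{align*}
\max_{|J|=s}\norm{\Pi_J(\tPsi^*\Psi-\E\tPsi^*\Psi)\Pi_J}
\lesssim{}&(K\tsig+\tK\sigma)\sqrt{\frac{s\Lambda}{m}}+\tK\sigma\sqrt{\frac{s\ln\eta^{-1}}{m}}\\
&+\frac{K\tK s(\Lambda+\ln\eta^{-1})}{m}.
\end{align*}
Note that $K\tK\leq(K\tsig+\tK\sigma)^2$. By (\ref{eq:m1}) and (\ref{eq:m2}), the right-hand side is at most
\[
\delta\,(C_1^{-1/2}+C_2^{-1/2})+\delta^2(C_1^{-1}+C_2^{-1}).
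\]
For large enough $C_1$ and $C_2$, the left-hand side is therefore less than $\delta$. The triangle inequality now gives $\theta_s(\tPsi^*\Psi)<\delta+\theta_s(\E\tPsi^*\Psi)$. \hfill$\blacksquare$

\end{document}
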